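\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage{algpseudocode,algorithm}
\nolinenumbers

\title{Maximum Stable Set is FPT in $P(t,t,t,t)$-free graphs: a short proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Maximum Stable Set in $P(t,t,t,t)$-free graphs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Fixed parameter tractability}
\keywords{Fixed-parameter tractability, stable sets, forbidden induced subgraphs, dependent random choice}

\theoremstyle{plain}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\mis}{\textsc{MIS}}
\newcommand{\nN}{\overline{N}}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Maximum Independent Set} (\mis) is $W[1]$-hard, but may become fixed-parameter tractable once an induced subgraph is forbidden.
Let $P(a,b,c,d)$ be the four-vertex path whose vertices are blown up into cliques of sizes $a,b,c,d$.
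Bonnet, Bousquet, Thomass\'e, and Watrigant proved that \mis{} is FPT in $P(1,t,t,t)$-free graphs for every $t$, and conjectured the same for $P(t,t,t,t)$-free graphs.
We give a short, self-contained proof of their theorem.
It never uses that one of the cliques is a single vertex, so it also proves their conjecture.
The algorithm is deterministic and, for $t\geqslant 2$, runs in time $f(k,t)\,n^{10t+1}$.
\end{abstract}

\section{Introduction}

A set of vertices is \emph{stable}, or \emph{independent}, if it spans no edge.
The problem \textsc{Maximum Independent Set} (\mis) asks whether an $n$-vertex graph has such a set of size $k$.
It is $W[1]$-hard~\cite{DF}, so an FPT algorithm, that is, one running in time $f(k)n^{O(1)}$, can only be expected on restricted inputs.
We consider \emph{$H$-free} graphs, which have no induced subgraph isomorphic to a fixed graph $H$.

\subparagraph*{Paths of cliques.}
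In $P_4$-free graphs, or co-graphs, \mis{} is easy: every co-graph on two or more vertices is a disjoint union or a join of smaller ones~\cite{CLS}.
Dabrowski \textit{et al.}~\cite{DLMR} found FPT algorithms for several other small graphs $H$.
Bonnet \textit{et al.}~\cite{BBCTW} showed that the connected graphs $H$ for which one can hope for such an algorithm are, roughly, paths and subdivided claws with vertices replaced by cliques.
Let $P(a_1,\ldots,a_s)$ consist of disjoint cliques of sizes $a_1,\ldots,a_s$, with all edges between consecutive cliques and no other edges between cliques.
\mis{} is FPT in $P(t,t,t)$-free graphs~\cite{BBCTW}.
The main theorem of Bonnet, Bousquet, Thomass\'e, and Watrigant~\cite{BBTW} extends this to $P(1,t,t,t)$-free graphs, as a step towards the following.

\begin{conjecture}[\cite{BBTW}]\label{conj}
The class of $P(t,t,t,t)$-free graphs admits an FPT algorithm for \mis, whatever the fixed integer $t$.
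\end{conjecture}

We know of no other proof of their theorem, and of no earlier proof of the conjecture.
Their argument needs Turing-reductions for noisy unions and noisy joins, an algorithm from~\cite{BBCTW} for $2K_{4t}$-free graphs, and a case analysis on the shape of a laminar family.
One ``critical'' case is resolved by restarting the construction many times and extracting half-graphs with a multicolored Ramsey argument.

\subparagraph*{A shorter route.}
We repeatedly delete vertices, and there are only two rules.
The first deletes a vertex with at most $n^{1-\varepsilon}$ non-neighbors, where $\varepsilon$ depends only on $t$.
This is affordable, although the corresponding rule of~\cite{BBTW} asks for a number of non-neighbors bounded in terms of $k$.
When the first rule does not apply, the complement of the graph is dense enough for dependent random choice, which yields a large clique with many common non-neighbors.
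Starting from such a clique makes the $2K_{4t}$-free case and the critical case disappear.
The second rule deletes at least half of a set that is almost joined to the rest of the graph.
A single construction of this set replaces the case analysis.

Several ideas come from~\cite{BBTW}: growing a collection of mutually non-adjacent cliques, classifying vertices by the cliques they see, the laminarity of these classes, exchanging part of a solution with one of many disjoint independent sets, and bounding the recursion by sums of powers.
We prove everything we need about them.
The dependent random choice argument is the basic one of~\cite[Lemma~2.1]{FS}.
We use it in the spirit of the induced versions~\cite{BBCD,HMST} of the K\H{o}v\'ari--S\'os--Tur\'an theorem, and our final double counting is modeled on the proof of that theorem~\cite{KST}.
The only combinatorial result we quote without proof is Ramsey's theorem.

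\subparagraph*{Organization of the paper.}
Section~\ref{sec:prelim} sets up the recursion and gives the first rule.
Section~\ref{sec:blocks} gives the second.
Section~\ref{sec:main} shows that one of them always applies in a large $P(t,t,t,t)$-free graph, which proves Conjecture~\ref{conj} and hence the theorem of~\cite{BBTW}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $[m]:=\{1,\ldots,m\}$, and $\alpha(G)$ for the size of a maximum independent set of $G$.
For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $\nN(X):=V(G)\setminus(X\cup N(X))$ be the set of \emph{common non-neighbors} of $X$.
We drop the braces for singletons.
Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is.

Fix $t\geqslant2$.
This loses nothing, as $P_4$-free graphs are $P(2,2,2,2)$-free.
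A \emph{chain} is a sequence of four disjoint vertex sets, each containing a clique of size $t$, in which consecutive sets are complete and non-consecutive sets are anticomplete.
A $P(t,t,t,t)$-free graph has no chain.

Unless stated otherwise, $G$ is a $P(t,t,t,t)$-free graph on $n$ vertices with $\alpha(G)\leqslant k$, where $k\geqslant1$.
\emph{The constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are computable functions of $k$ and $t$}, and ``$n$ is large'' means that $n$ exceeds such a function.
We set
\[
c:=10t,\qquad \theta:=n^{1-1/(5t)},\qquad\text{so that}\quad \theta^{c}=n^{c-2}.
\]

\subsection{Ramsey numbers}

Let $\ell:=4kt$ and $r:=\binom{k+\ell+t}{k}$.
By the Erd\H{o}s--Szekeres bound~\cite{ES}, every graph on $r$ vertices has an independent set of size $k+1$ or a clique of size $\ell+t$.
Hence \emph{any $r$ vertices of $G$ contain a clique of size $\ell+t$}, which can be found by exhaustive search in time $O(1)$.

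\subsection{Deletion steps}

Our algorithm is recursive in $k$.
A \emph{call} on a set $Z$ returns a maximum independent set of $G[Z]$.
It is allowed only if $\alpha(G[Z])\leqslant k-1$, which holds for instance when $Z\subseteq\nN(v)$ for some vertex $v$.
The \emph{cost} of a procedure is its own running time plus $|Z|^c$ for each call on a set $Z$.

\begin{definition}
A \emph{deletion step} computes a non-empty set $D\subseteq V(G)$ and an independent set $J$ such that $\alpha(G)=\max(|J|,\alpha(G-D))$, at cost $O(|D|\,n^{c-1})$.
\end{definition}

\begin{lemma}\label{lem:rec}
Suppose that a deletion step can be performed whenever $\alpha(G)\leqslant k$ and $n$ is large.
Then \mis{} can be solved in time $O(n^{c+1})$ in all $P(t,t,t,t)$-free graphs.
\end{lemma}
\begin{proof}
We first show by induction that if $\alpha(G)\leqslant k$, then a maximum independent set can be found in time $f(k)n^c$, for a computable $f$.
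For $k=0$ the graph is empty, and we set $f(0):=1$.
For $k\geqslant1$, apply deletion steps until $O(1)$ vertices remain, solve the rest by brute force, and return the largest independent set met.
The deleted sets are disjoint, so the total cost is at most $g(k)n^c$ for some computable $g$.
We can thus take $f(k):=g(k)f(k-1)$.

Now drop the assumption on $\alpha(G)$, and let $v_1,\ldots,v_n$ be the vertices.
Run the above algorithm on $G[\{v_1,\ldots,v_i\}]$ for $i=1,\ldots,n$, and stop as soon as it returns $k$ vertices.
A new vertex increases $\alpha$ by at most one, so each of these runs has $\alpha\leqslant k$.
\end{proof}

Here is the first rule.

\begin{observation}\label{obs:codeg}
If some vertex $v$ has $|\nN(v)|\leqslant\theta$, then a deletion step can be performed.
\end{observation}
\begin{proof}
Let $D:=\{v\}$, and let $J$ be $v$ together with the result of a call on $\nN(v)$.
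The cost is $O(n^2)+\theta^c=O(n^{c-1})$.
\end{proof}

\section{Almost joined sets}\label{sec:blocks}

The second rule applies to the following sets.

\begin{definition}\label{def:block}
A non-empty set $B\subseteq V(G)$ is a \emph{$\gamma$-block} if
\begin{enumerate}[(i)]
\item $\sum_{a\notin B}|B\setminus N(a)|^t\leqslant\gamma|B|^t$, and
\item some maximum independent set of $G$ is not contained in $B$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:block}
Let $\gamma=O(1)$ and let $n$ be large.
Given a $\gamma$-block $B$, one can perform a deletion step with $|D|\geqslant|B|/2$.
\end{lemma}
\begin{proof}
Let $A:=V(G)\setminus B$, and $d(a):=|B\setminus N(a)|$ for $a\in A$.
Define
\[
A^+:=\{a\in A: d(a)>\theta\},\qquad D:=\{v\in B:|A\setminus N(v)|\leqslant\theta\}.
\]
By (i), $|A^+|\leqslant\gamma n^t/\theta^t=\gamma n^{1/5}\leqslant\theta$.
By (i) and H\"older's inequality, the number of non-edges between $A$ and $B$ is
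\[
\sum_{a\in A}d(a)\leqslant n^{1-1/t}\gamma^{1/t}|B|\leqslant\theta|B|/2 .
\]
Hence $|D|\geqslant|B|/2$.
We make two kinds of calls.
\begin{itemize}
\item For each non-adjacent pair $v\in D$, $a\in A\setminus A^+$, we call on $\nN(\{v,a\})$ and add $v$ and $a$ to the result.
This set has at most $\theta$ vertices in $A$, and at most $\theta$ in $B$.
\item For each $a\in A^+$, we call on $(B\cup A^+)\cap\nN(a)$ and add $a$ to the result.
This set has at most $d(a)+|A^+|\leqslant2d(a)$ vertices.
\end{itemize}
Let $J$ be a largest independent set obtained, or $\emptyset$ if there is no call.
Using $d(a)\leqslant|B|\leqslant2|D|$ and (i), the cost is at most
\[
O(n^4)+|D|\,n\,(2\theta)^c+\sum_{a\in A^+}(2d(a))^c
\leqslant O(n^4)+2^c|D|\,n^{c-1}+2^c\gamma|B|^c=O(|D|\,n^{c-1}).
\]

By (ii), some maximum independent set $S$ meets $A$.
If $S$ avoids $D$, then $\alpha(G)=\alpha(G-D)$.
If $S$ meets both $D$ and $A\setminus A^+$, a call of the first kind gives $|J|\geqslant|S|$.
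Otherwise $S\subseteq B\cup A^+$ and $S$ meets $A^+$, so a call of the second kind gives $|J|\geqslant|S|$.
\end{proof}

\section{FPT algorithm in $P(t,t,t,t)$-free graphs}\label{sec:main}

Since $P(1,t,t,t)$ is an induced subgraph of $P(t,t,t,t)$, every $P(1,t,t,t)$-free graph is $P(t,t,t,t)$-free.

\begin{theorem}\label{thm:main}
For every $t\geqslant2$, \mis{} can be solved in time $f(k,t)\,n^{10t+1}$ in $P(t,t,t,t)$-free graphs, where $f$ is computable.
In particular, for every $t\geqslant1$, it is FPT in $P(1,t,t,t)$-free graphs.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rec}, we may assume that $\alpha(G)\leqslant k$ and that $n$ is large, and we have to perform one deletion step.
By Observation~\ref{obs:codeg}, we may assume that $|\nN(v)|>\theta$ for every vertex $v$.
By Lemma~\ref{lem:block}, it is then enough to find an $O(1)$-block $B$ at cost $O(|B|\,n^{c-1})$.

We will build a maximal collection of pairwise anticomplete cliques.
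Up to $O(1)$ vertices, the block will consist of the vertices that do not ``see'' all of them.

\subparagraph*{Finding a first clique.}

\begin{lemma}\label{lem:first}
In time $O(n^{c-1})$, one can find a clique $C$ of size $\ell$ with $|\nN(C)|=\Omega(\sqrt n)$.
\end{lemma}
\begin{proof}
Call a set $Q$ of $2t$ vertices \emph{poor} if $|\nN(Q)|<\sqrt n$.
Pick $4t$ vertices uniformly and independently, and let $U$ be their set of common non-neighbors.
Any set $Q$ is contained in $U$ with probability $(|\nN(Q)|/n)^{4t}$.
So the expected size of $U$ is at least $n(\theta/n)^{4t}=n^{1/5}$, and the expected number of poor subsets of $U$ is at most $n^{2t}\cdot n^{-2t}=1$.
For some choice of the $4t$ vertices, removing one vertex from each poor subset of $U$ therefore leaves at least $n^{1/5}-1\geqslant r$ vertices.
We find such a choice by trying them all, in time $O(n^{6t+1})$.
This gives a clique $K$ of size $\ell+t$ with no poor subset.

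Take $Q_1\subseteq K$ of size $t$.
As $|\nN(Q_1)|\geqslant\sqrt n$, there is a set $P\subseteq\nN(Q_1)$ of $\Omega(\sqrt n)$ vertices that all have the same neighbors in $K$.
If they have fewer than $t$ such neighbors, choose $C$ in $K\setminus N(P)$.

Otherwise take $Q_2\subseteq K\cap N(P)$ of size $t$, and a clique $K'\subseteq P$ of size $\ell+t$.
As $Q_1\cup Q_2$ is not poor, there is a set $P'\subseteq\nN(Q_1\cup Q_2)$ of $\Omega(\sqrt n)$ vertices that all have the same neighbors in $K'$.
They have fewer than $t$ such neighbors, since $(Q_1,\,Q_2,\,K'\cap N(P'),\,P')$ is not a chain.
Choose $C$ in $K'\setminus N(P')$.
\end{proof}

\subparagraph*{Growing the collection.}
We maintain pairwise anticomplete cliques $C_1,\ldots,C_m$ with union $M$, starting from $m=1$ and $C_1=C$.
A \emph{class} is a maximal set of vertices outside $M$ with the same neighbors in $M$.
It is \emph{big} if it has at least $4^tr$ vertices.
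A class $P$ \emph{sees} $C_i$ if $|C_i\cap N(P)|\geqslant2t$.
Its \emph{trace} $I(P)\subseteq[m]$ is the set of indices of the cliques it sees.

While some big class $P$ has an empty trace, we replace every $C_i$ by $C_i\setminus N(P)$, add a clique of size $\ell$ from $P$ to the collection, and recompute the classes.
A clique loses fewer than $2t$ vertices per round.
After $k$ rounds we would thus have $k+1$ non-empty, pairwise anticomplete cliques, contradicting $\alpha(G)\leqslant k$.
So there are at most $k-1$ rounds.
At the end, every big class has a non-empty trace, $m\leqslant k$, and
\[
2(k+1)t=\ell-2t(k-1)\leqslant|C_i|\leqslant\ell\qquad\text{for all } i\in[m].
\]

There are at most $2^{k\ell}$ classes, so only $O(1)$ vertices of $G$ lie outside the big classes.
A \emph{piece} is a clique of size $t$ contained in a big class.
Setting $p:=2^{k\ell}r$, \emph{any $p$ vertices from big classes contain a piece}.

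\subparagraph*{Structure of the big classes.}

\begin{lemma}\label{lem:gap}
Let $P$ be a big class.
It has fewer than $t$ neighbors in each $C_i$ that it does not see.
If it sees at least two cliques, it has fewer than $t$ non-neighbors in each of them.
\end{lemma}
\begin{proof}
If $P$ sees $C_j$ and $i\neq j$, then $P$ cannot have both $t$ neighbors and $t$ non-neighbors in $C_i$.
Otherwise $(C_i\setminus N(P),\,C_i\cap N(P),\,P,\,C_j\cap N(P))$ would be a chain.
Both claims follow, because $I(P)\neq\emptyset$ and $|C_i|\geqslant4t$.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $P,P'$ be big classes with $I(P')\not\subseteq I(P)$.
\begin{enumerate}[(a)]
\item If $I(P)\cap I(P')\neq\emptyset$, no piece of $P$ is anticomplete to a piece of $P'$.
\item If $I(P)\not\subseteq I(P')$, no piece of $P$ is complete to a piece of $P'$.
\item Either $I(P)\cap I(P')=\emptyset$ or $I(P)\subsetneq I(P')$.
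\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q\subseteq P$ and $Q'\subseteq P'$ be pieces, and let $j\in I(P')\setminus I(P)$.
By Lemma~\ref{lem:gap}, the set $L':=(C_j\cap N(P'))\setminus N(P)$ has at least $t$ vertices.

(a) Let $i\in I(P)\cap I(P')$.
As $P'$ sees both $C_i$ and $C_j$, Lemma~\ref{lem:gap} shows that $L:=C_i\cap N(P)\cap N(P')$ has at least $t$ vertices.
If $Q$ were anticomplete to $Q'$, then $(Q,L,Q',L')$ would be a chain.

(b) Let $i\in I(P)\setminus I(P')$.
By Lemma~\ref{lem:gap}, $L:=(C_i\cap N(P))\setminus N(P')$ has at least $t$ vertices.
If $Q$ were complete to $Q'$, then $(L,Q,Q',L')$ would be a chain.

(c) Take a clique $K\subseteq P$ of size $2t$.
Since $|P'|\geqslant4^tr$, some $r$ vertices of $P'$ have the same neighbors in $K$.
They contain a piece, which is complete or anticomplete to some $t$ vertices of $K$.
So the hypotheses of (a) and (b) cannot both hold.
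\end{proof}

\subparagraph*{Building the block.}
Let $B_0$ be the union of the big classes whose trace is not $[m]$.
No vertex of $\nN(C)$ has a neighbor in $C_1\subseteq C$, so $B_0$ contains all but $O(1)$ vertices of $\nN(C)$.
Hence $|B_0|=\Omega(\sqrt n)$.

Among the traces of the classes in $B_0$, let $I$ be maximal for inclusion.
Let $X$ be the union of the classes in $B_0$ whose trace is contained in $I$, and let $Y:=B_0\setminus X$.
By Lemma~\ref{lem:classes}(c) and the maximality of $I$, every class in $Y$ has a trace disjoint from $I$.
This gives two facts.
\begin{enumerate}[(1)]
\item \emph{Any $p$ vertices of $X$ have fewer than $p$ common neighbors in $Y$.}
Otherwise a piece in $X$ would be complete to a piece in $Y$.
Their traces are non-empty and disjoint, so this contradicts Lemma~\ref{lem:classes}(b).
\item \emph{Both $\alpha(G[X])$ and $\alpha(G[Y])$ are smaller than $\alpha(G)$.}
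Take $j\in[m]\setminus I$.
No class in $X$ sees $C_j$, so an independent set in $X$ has fewer than $2kt\leqslant|C_j|$ neighbors in $C_j$, and can be extended by a vertex of $C_j$.
For $Y$, take $j\in I$.
\end{enumerate}

For $i=1,\ldots,kp$, let $J_i$ be the (possibly empty) result of a call on $X\setminus(J_1\cup\dots\cup J_{i-1})$.
These calls are allowed by (2).
Let $W:=J_1\cup\dots\cup J_{kp}$, and let $W'$ be the set of vertices of $Y$ with at least $p$ neighbors in $W$.
Then $|W|\leqslant k^2p$, and $|W'|\leqslant p\,2^{|W|}$ by (1).
We set
\[
B:=B_0\setminus(W\cup W').
\]
Only $O(1)$ vertices were removed, so $|B|\geqslant|B_0|/2=\Omega(\sqrt n)$.
The whole construction has cost $O(n^{c-1})+kp|B_0|^c=O(|B|\,n^{c-1})$, as required.

\begin{lemma}\label{lem:isblock}
The set $B$ is an $O(1)$-block.
\end{lemma}
\begin{proof}
(i) All but $O(1)$ vertices outside $B$ lie in big classes of trace $[m]$.
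By Lemma~\ref{lem:classes}(a), a piece $Q\subseteq B$ has fewer than $p$ common non-neighbors in these classes.
So there are $O(|B|^t)$ pairs $(a,Q)$ such that $a\notin B$ and $Q$ is a piece in $B\setminus N(a)$.

Now fix $a\notin B$ with $d:=|B\setminus N(a)|\geqslant p$.
Every $p$-subset of $B\setminus N(a)$ contains a piece, so $a$ belongs to at least
\[
\binom dp\Big/\binom{d-t}{p-t}=\binom dt\Big/\binom pt\geqslant(d/p)^t
\]
such pairs.
Every other vertex $a\notin B$ contributes less than $p^t$ to the sum in Definition~\ref{def:block}(i).
This sum is therefore $O(|B|^t+n)$, which is $O(|B|^t)$ because $|B|=\Omega(\sqrt n)$ and $t\geqslant2$.

(ii) Let $S$ be a maximum independent set of $G$, and suppose that $S\subseteq B$.
By (2), $S$ meets $X$.
As $S\cap X$ avoids $W$, it was a candidate for every $J_i$, so $|J_i|\geqslant|S\cap X|\geqslant1$ for all $i$.
As $S\cap Y$ avoids $W'$, it has fewer than $kp$ neighbors in $W$, so it is anticomplete to one of the $kp$ disjoint sets $J_i$.
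Then $J_i\cup(S\cap Y)$ is a maximum independent set of $G$.
It meets $W$, so it is not contained in $B$.
\end{proof}

Lemma~\ref{lem:block} now provides the deletion step, and the theorem follows.
Algorithm~\ref{alg} summarizes the procedure.
\end{proof}

\begin{algorithm}[h]
\caption{Maximum independent set of a $P(t,t,t,t)$-free graph $G$ with $\alpha(G)\leqslant k$.}\label{alg}
\begin{algorithmic}[1]
\While{$n=|V(G)|$ is large}
  \If{some vertex $v$ has $|\nN(v)|\leqslant\theta$}
    \State obtain $(D,J)$ from $v$ \Comment{Observation~\ref{obs:codeg}}
  \Else
    \State find $C$, grow it into $C_1,\ldots,C_m$, and build $B$ \Comment{Lemmas~\ref{lem:first}--\ref{lem:isblock}}
    \State obtain $(D,J)$ from $B$ \Comment{Lemma~\ref{lem:block}}
  \EndIf
  \State record $J$ and replace $G$ by $G-D$
\EndWhile
\State record a maximum independent set of $G$, found by brute force
\State \Return a largest recorded set
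\end{algorithmic}
\end{algorithm}

\end{document}
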